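\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*}

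\title{Test polyhedra for trivial shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that trivial shape cannot be tested on polyhedra of bounded dimension, even for continua all of whose homotopy pro-groups vanish. For every $n \geq 2$ we construct such a continuum which maps essentially to a finite complex of Lusternik--Schnirelmann category $n$, but to no complex of smaller category. In finite dimensions, by contrast, $S^2 \vee S^2$ alone tests all continua with trivial fundamental pro-group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A CW complex can be recognized as contractible by mapping spheres into it. For a general \textbf{continuum}, that is, a non-empty compact connected metrizable space, this test says little, and shape theory replaces it by the dual one: a continuum $X$ has \textbf{trivial shape}, or is cell-like, if every map from $X$ to a CW complex is null-homotopic. By compactness it is enough to use finite complexes as targets. These form a far larger family than the spheres, and one would like an analogue of Whitehead's theorem which cuts the family down. Let us call a finite complex $K$ a \textbf{test polyhedron} for a class of continua if every member of the class which has non-trivial shape admits an essential map to $K$. The fundamental group creates difficulties of its own (see Proposition~\ref{p:thompson}), and so the natural class to consider is that of the \textbf{approximately $1$-connected} continua. These are the continua with trivial fundamental pro-group, or equivalently those for which every map to a connected CW complex lifts to the universal cover.

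There are two settings in which the desired analogue is available. The first is the stable one, where Spanier--Whitehead duality shows that a continuum with vanishing reduced stable cohomotopy has trivial stable shape (see~\cite{nowak}). The second is the finite dimensional one, where the theorems of Hurewicz and Hopf show that an approximately $1$-connected continuum of non-trivial shape maps essentially to a sphere $S^q$ with $q \geq 2$. Such a map remains essential after composing with a suitable map $S^q \lrar S^2 \vee S^2$, and so in finite dimensions the $2$-dimensional complex $S^2 \vee S^2$ is a test polyhedron (Proposition~\ref{p:finite}).

In infinite dimensions the homotopy pro-groups and the cohomology no longer decide the matter, as the continuum of Kahn~\cite{kahn} shows. However, that continuum maps essentially to a sphere, and is therefore still detected by $S^2 \vee S^2$. This leads to the following question: is there a test polyhedron for all approximately $1$-connected continua, or at least a bound on the dimension of the polyhedra one needs?

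We answer this question in the negative. The relevant measure of the target turns out to be its \textbf{Lusternik--Schnirelmann category} $\cat(K)$, normalized so that a point has category $0$. Recall that $\cat(K) \leq \dim(K)$ for a connected CW complex, and that a suspension has category at most $1$ whatever its dimension. Our main result is the following:

\begin{thm}\label{t:main}
For every $n \geq 2$ there is a continuum $X$, which is the limit of a tower of finite complexes whose connectivities tend to infinity, such that:
\begin{enumerate}
\item
$X$ admits an essential map to a finite complex of category $n$. In particular, $X$ does not have trivial shape.
\item
Every map from $X$ to a connected CW complex $K$ with $\cat(K) < n$ is null-homotopic. Moreover, the inclusion of the constant maps $K \lrar \Map(X,K)$ is a weak homotopy equivalence.
\end{enumerate}
In particular, the approximately $1$-connected continua have no test polyhedron, and their triviality of shape cannot be tested on any class of complexes of bounded dimension.
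\end{thm}

We construct $X$ in \S\ref{s:tower}. In \S\ref{s:proof} we determine exactly which maps out of $X$ are essential, and Theorem~\ref{t:main} is then obtained in Corollary~\ref{c:main}. The idea is to build the tower out of the Lie algebra $\fg = \fsl_2(\QQ) \otimes t\QQ[t]$. Every proper graded quotient of $\fg$ is finite dimensional, and this will force a map out of $X$ to be either null-homotopic or faithful on $\fg$. On the other hand $\fg$ has large abelian subalgebras, and these prevent a map to a space of small category from being faithful.

\begin{rem}
The complex $K$ in Theorem~\ref{t:main} need not be finite or simply connected, and the conclusion is an integral one. The continuum $X$ also has no essential map to any complex whose rational homotopy Lie algebra is solvable, such as an $H$-space or a rationally elliptic space (see Corollary~\ref{c:main}). Since a map to the total space of a fibration which is null-homotopic in the base deforms into a fiber, the same is true for all iterated fibrations built from such spaces and from spaces of category less than $n$.
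\end{rem}

\begin{rem}
The continua of Theorem~\ref{t:main} are acyclic. We do not know whether every approximately $1$-connected continuum with non-zero reduced \v{C}ech cohomology maps essentially to $S^2 \vee S^2$.
\end{rem}

\subsection{Relation to other work}
We have not found the above question posed in print in this form, and we know of no earlier answer to it, even for the single candidate $S^2 \vee S^2$. The closest ancestor of our construction is the acyclic curve of Case and Chamberlin~\cite{case-chamberlin}, which is a limit of figure eights along maps given by commutators. One can imitate it with Whitehead products in wedges of simply connected spheres, but the resulting continua are by construction detected by wedges of spheres. The example of Kahn~\cite{kahn}, which underlies Taylor's cell-like map~\cite{taylor}, is of a stable nature and is detected by a sphere. Already for $n=2$ our continuum is invisible to all suspensions. What makes this possible is that the free Lie algebra is replaced by one with very few ideals. The two substantial results we use are the mapping theorem of F\'elix and Halperin~\cite{felix-halperin} and the computation of the homology of current algebras by Garland and Lepowsky~\cite{garland-lepowsky}.

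Theorem~\ref{t:main} may be compared with the theorem of Heller~\cite{heller} (see also Arlin and Christensen~\cite{arlin-christensen}) that no set of spaces detects equivalences by means of free homotopy classes of maps out of them. That phenomenon is caused by the fundamental group, and disappears for simply connected spaces. We refer to~\cite{mardesic-segal} for classical shape theory, and to~\cite{lehner} for a recent account in which the shape of $X$ is treated as a functor of the target $K$. In those terms, Theorem~\ref{t:main} says that restricting this functor to targets of bounded category is not conservative.

\section{Finite dimensional continua}\label{s:finite}

We write $[X,K]$ for the set of free homotopy classes of maps. If $X$ is the limit of a tower $Z_1 \longleftarrow Z_2 \longleftarrow \cdots$ of finite complexes and $K$ has the homotopy type of a CW complex, then the natural map
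\begin{equation}\label{e:continuity}
\colim_i\, [Z_i,K] \lrar [X,K]
\end{equation}
is bijective~\cite[Chapter I, \S 5]{mardesic-segal}. We will also use the following standard properties of the category, for which see~\cite{clot}: it does not increase on passing to a connected covering space or to a homotopy retract, it increases by at most one on attaching a cone, and it is bounded below by the cup length.

In this section we describe the finite dimensional situation, which is elementary. Neither of the two statements below is needed for the proof of Theorem~\ref{t:main}, but the second one is a useful model for it.

\begin{prop}\label{p:finite}
The complex $S^2 \vee S^2$ is a test polyhedron for the finite dimensional approximately $1$-connected continua.
\end{prop}
\begin{proof}
Let $X$ be such a continuum, of dimension $m$ and of non-trivial shape. Then $X$ is the limit of a tower of finite complexes of dimension at most $m$, so by~\eqref{e:continuity} maps out of $X$ lift up to homotopy along $m$-connected maps. The \v{C}ech cohomology group $H^q(X;A) = [X,K(A,q)]$ is an extension of $\Tor(H^{q+1}(X;\ZZ),A)$ by $H^q(X;\ZZ) \otimes A$. If $H^q(X;\ZZ)$ vanished for all $q>0$, then every map from $X$ to a connected complex would lift through the Whitehead tower to the $m$-connected cover, and would be null-homotopic. There is hence a largest $q>0$ with $H^q(X;\ZZ) \neq 0$, and $q \geq 2$ since maps to the circle lift to the line. As $H^r(X;A)=0$ for all $r>q$ and all $A$, a non-zero class in $H^q(X;\ZZ)$ lifts through the Postnikov tower of $S^q$, and we obtain an essential map $u: X \lrar S^q$.

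By Hilton's theorem~\cite{hilton} there is a basic product $j: S^q \lrar S^2 \vee S^2$ such that $\Omega j$ has a left homotopy inverse $r$. Let $F$ be the homotopy fiber of $j$ and let $\delta: \Omega(S^2 \vee S^2) \lrar F$ be the connecting map. Then
$$ (r,\delta): \Omega(S^2 \vee S^2) \lrar \Omega S^q \times F $$
is a homotopy equivalence. Thus $\delta$ has a homotopy section and $F \lrar S^q$ is null-homotopic. It follows that $u$ does not lift to $F$, which means that $j \circ u$ is essential.
\end{proof}

The hypothesis on the fundamental pro-group cannot be omitted:

\begin{prop}\label{p:thompson}
For every $n \geq 3$ there is a continuum of dimension at most $n$ and of non-trivial shape which has no essential map to a connected CW complex of category less than $n$.
\end{prop}
\begin{proof}
Thompson's group $V$ is simple and contains $\ZZ^n$ (see~\cite{cfp}). It has a classifying space $B$ with finite skeleta~\cite{brown}, and it is acyclic~\cite{szymik-wahl}. Let $Z$ be the $n$-skeleton of $B$. The reduced homology of $Z$ is concentrated in degree $n$, where it is generated by the Hurewicz images of the attaching maps of the $(n+1)$-cells of $B$. Choose a retraction $r$ of the cellular chain group $C_n(Z)$ onto $H_n(Z)$. Define $p: Z \lrar Z$ by pinching a sphere off each $n$-cell $c$ and mapping it to $Z$ so as to represent the class $-r(c)$. Then $p$ is the identity on $\pi_1$ and acts on $C_n(Z)$ by $\Id - r$, so that it is zero on $H_n(Z)$. Let $X$ be the limit of the tower all of whose maps are $p$. By~\eqref{e:continuity} the projection $X \lrar Z$ is essential.

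It remains to show that $f \circ p$ is null-homotopic whenever $f: Z \lrar K$ and $\cat(K)<n$. By cellular approximation the inclusion $\ZZ^n \subseteq V$ is realized by a map from the $n$-torus to $Z$. If $f$ were injective on $\pi_1$ then the torus would be a homotopy retract of a covering space of $K$, which would give $\cat(K) \geq n$. Since $V$ is simple, $f$ is therefore trivial on $\pi_1$, and factors up to homotopy through the plus construction $Z^+$. The latter is $(n-1)$-connected, so maps from $Z$ to it are classified by $H^n(Z;\pi_nZ^+) = \Hom(H_n(Z),H_n(Z^+))$. The composite of $p$ with $Z \lrar Z^+$ is hence null-homotopic.
\end{proof}

\section{A tower of finite complexes}\label{s:tower}

For the rest of the paper we fix an integer $n \geq 2$. We first construct our tower in Lie algebras, then pass to rational spaces, and finally to finite complexes. All Lie algebras are over $\QQ$.

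\begin{define}
A \textbf{weighted dg Lie algebra} is a differential graded Lie algebra, concentrated in non-negative homological degrees, with an additional grading by positive integers which is preserved by the differential and is additive under the bracket. We refer to this grading as the \textbf{weight}. It plays no role in the sign rule. A \textbf{weighted Lie algebra} is one which is concentrated in degree $0$.
\end{define}

Let $\fg = \fsl_2(\QQ) \otimes t\QQ[t]$, where $t$ has weight $1$. Since $\fsl_2$ is perfect, $\fg$ is generated by its $3$-dimensional part of weight $1$.

\begin{lem}\label{l:ideal}
An ideal of $\fg$ which contains a non-zero element of weight $j$ contains all elements of weight at least $j+2$.
\end{lem}
\begin{proof}
For a non-zero $x \in \fsl_2$, the subspace $[x,\fsl_2]$ is the plane orthogonal to $x$ under the Killing form. Two independent elements of this plane have distinct orthogonal planes, and so $[[x,\fsl_2],\fsl_2] = \fsl_2$. An ideal containing $x \otimes t^j$ thus contains $\fsl_2 \otimes t^{j+a+b}$ for all $a,b \geq 1$.
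\end{proof}

We write $\LL(U)$ for the free graded Lie algebra on $U$, and $U_j$ for the part of $U$ in homological degree $j$. The next lemma is the usual construction of minimal models.

\begin{lem}\label{l:resolution}
Every weighted Lie algebra $\fh$ receives a weight preserving quasi-isomorphism from a weighted dg Lie algebra $F(\fh) = (\LL(U),\partial)$ with $U_j \cong H_{j+1}(\fh;\QQ)$. Every homomorphism $\fh' \lrar \fh$ which multiplies weights by an integer $k \geq 1$ lifts to a map $F(\fh') \lrar F(\fh)$ which preserves degrees and multiplies weights by $k$.
\end{lem}
\begin{proof}
Suppose that the generators of weight less than $w$ have been chosen, giving a map $F' \lrar \fh$ which is a quasi-isomorphism in weights less than $w$. Adjoin generators of weight $w$ corresponding to a basis of the homology of the mapping cone of this map in weight $w$. This leaves the lower weights unchanged and enlarges the part of weight $w$ only by the span of the new generators, so that the resulting map is a quasi-isomorphism in weights at most $w$. The union $F(\fh)$ has decomposable differential, and so its Chevalley--Eilenberg homology in degree $j+1$ is $U_j$ (see~\cite[\S 22]{fht}). Chevalley--Eilenberg homology is invariant under quasi-isomorphisms, which gives the first claim.

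The lift is also defined on generators by induction on the weight. For a generator of degree $0$ we use that $F(\fh) \lrar \fh$ is surjective. For a generator $u$ of positive degree, the image of $\partial u$ is already defined, and is a cycle which maps to zero in $\fh$. It is hence the boundary of an element of the same weight, to which we send $u$.
\end{proof}

From now on $U$ denotes the space of generators of $F(\fg)$. By a theorem of Garland and Lepowsky~\cite{garland-lepowsky}, each of the homology groups $H_j(\fg;\QQ)$ is finite dimensional (they work over the complex numbers, which does not affect this statement). Consequently the dg Lie subalgebra
$$ E = \LL(U_0 \oplus \cdots \oplus U_{n-1}) \subseteq F(\fg) $$
is finitely generated. It contains every element of $F(\fg)$ of degree less than $n$. In particular $H_0(E) = \fg$, since $n \geq 2$. The space $U_0$ maps isomorphically to the part of $\fg$ of weight $1$. Let $J \subseteq E$ be the ideal generated by $U_0$, which is closed under the differential. Finally, fix a non-zero $x \in \fsl_2$ and let $\fa \subseteq \fg$ be the abelian subalgebra spanned by $x \otimes t, \ldots, x \otimes t^n$.

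\begin{lem}\label{l:endomorphism}\
\begin{enumerate}
\item
There is a weight preserving map $F(\fa) \lrar E$ which induces the inclusion $\fa \subseteq \fg$ on $H_0$.
\item
There are an integer $k \geq 2$ and a map $\sigma: E \lrar E$ which multiplies weights by $k$, induces the substitution $t \mapsto t^k$ on $H_0(E) = \fg$, and has image in $J$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $H_j(\fa;\QQ) = \Lambda^j\fa = 0$ for $j>n$, so that $F(\fa)$ is generated in degrees less than $n$. The lift $F(\fa) \lrar F(\fg)$ of Lemma~\ref{l:resolution} thus lands in $E$, which proves (1).

The quotient $E/J = \LL(U_1 \oplus \cdots \oplus U_{n-1})$ has finitely many generators, all of positive degree. Its part of degree less than $n$ is therefore finite dimensional, and we may choose $k \geq 2$ larger than every weight occurring there. Lift the substitution $t \mapsto t^k$ to an endomorphism of $F(\fg)$. Since it preserves degrees, it restricts to an endomorphism $\sigma$ of $E$. Each generator of $E$ is sent to an element of degree less than $n$ and of weight at least $k$, and such an element vanishes in $E/J$.
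\end{proof}

We fix $k$ and $\sigma$ as in the lemma and turn to topology. Until the end of this section spaces and maps are pointed. For a simply connected space $Y$ we write $Y_\QQ$ for its rationalization and $L(Y) = \pi_*(\Omega Y) \otimes \QQ$ for its \textbf{rational homotopy Lie algebra}. Under the identification $\pi_q(\Omega Y) = \pi_{q+1}(Y)$ its bracket is the Whitehead product, up to sign. We will use Quillen's equivalence between the homotopy categories of simply connected rational spaces and of positively graded dg Lie algebras (\cite{quillen}, see also~\cite[\S 24]{fht}). Under this equivalence $L(Y)$ is the homology of the model of $Y$, and adjoining a free generator of degree $q$ corresponds to attaching a rational cell of dimension $q+1$. If a sub-dg Lie algebra of a free model is generated by a subset of the free generators, then the quotient by the ideal it generates models the mapping cone.

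Let $d \geq 4$ be even. We may turn any weighted dg Lie algebra $F$ into a positively graded dg Lie algebra $F(d)$ by placing the elements of degree $j$ and weight $w$ in degree $j+dw$. This does not change parities. Let $R(d)$ be the rational space modeled by $E(d)$. The homology of $E(d)$ retains the two gradings, and so $H_0(E)$ gives a graded Lie subalgebra
$$ \fg(d) \subseteq L(R(d)). $$

\begin{prop}\label{p:rational}
The spaces $R(d)$ have the following properties.
\begin{enumerate}
\item
There is a filtration $\ast = R_0 \subseteq R_1 \subseteq \cdots \subseteq R_n = R(d)$ in which $R_j$ is obtained by attaching to $R_{j-1}$ finitely many rational cells of dimension greater than $d$.
\item
There is a map $\prod_{j=1}^n S^{jd+1}_\QQ \lrar R(d)$ which is injective on rational homotopy Lie algebras, with image contained in $\fg(d)$.
\item
There is a map $s: R(kd) \lrar R(d)$ which sends $\fg(kd)$ to $\fg(d)$ by the substitution $t \mapsto t^k$.
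\item
Let $w: \bigvee_3 S^{d+1}_\QQ \lrar R(d)$ represent a basis of the part of $\fg(d)$ of weight $1$. Then $s$ becomes null-homotopic in the mapping cone of $w$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) let $R_j$ be modeled by $\LL(U_0 \oplus \cdots \oplus U_{j-1})(d)$. Since $\partial$ lowers the degree, the generators in $U_{j-1}$ are attached to the previous stage. For (2) note that $F(\fa)(d)$ is quasi-isomorphic to the abelian Lie algebra $\fa(d)$, which models the given product of odd spheres, and apply Lemma~\ref{l:endomorphism}(1). The map $s$ in (3) is the one modeled by $\sigma$, which preserves degrees as a map $E(kd) \lrar E(d)$. Finally, up to a self-equivalence of its source, $w$ is modeled by the inclusion $\LL(U_0)(d) \subseteq E(d)$. Its mapping cone is thus modeled by $(E/J)(d)$, in which $\sigma$ vanishes.
\end{proof}

To pass to finite complexes we need to clear denominators.

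\begin{lem}\label{l:integral}
Let $Y$ be a $2$-connected space and let $g: R(d) \lrar Y_\QQ$ be a map. Then there are a finite $d$-connected complex $Z$ with $\cat(Z) \leq n$, a rationalization $h: Z \lrar R(d)$, and a map $Z \lrar Y$ which lifts $g \circ h$ up to homotopy.
\end{lem}
\begin{proof}
We may assume that $Y \lrar Y_\QQ$ is a fibration. Its fiber has torsion homotopy groups, and is simply connected because $Y$ is $2$-connected. Let $R_j$ be as in Proposition~\ref{p:rational}(1) and set $Y_j = R_j \times_{Y_\QQ} Y$. Then $Y_j$ is simply connected and $Y_j \lrar R_j$ is a rationalization. We construct finite complexes $Z^j$ and maps $Z^j \lrar Y_j$ such that the composite $Z^j \lrar R_j$ is a rationalization, starting from $Z^0 = \ast$.

Suppose that $Z^{j-1}$ is given. By the five lemma the relative homotopy groups of the map $Z^{j-1} \lrar Y_j$ satisfy
$$ \pi_q(Y_j,Z^{j-1}) \otimes \QQ \cong \pi_q(R_j,R_{j-1}), \qquad q \geq 3. $$
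The rational cells of $(R_j,R_{j-1})$ determine finitely many elements of the right hand side, in degrees $q>d$, whose Hurewicz images form a basis of $H_*(R_j,R_{j-1};\QQ)$. Lift a non-zero multiple of each of them to $\pi_q(Y_j,Z^{j-1})$, and let $Z^j \lrar Y_j$ be obtained by attaching the corresponding cells to $Z^{j-1}$. Then $Z^j \lrar R_j$ is a rational homology isomorphism between simply connected spaces, as required. The complex $Z = Z^n$ is built from a point by attaching $n$ cones, and all of its cells other than the base point have dimension greater than $d$.
\end{proof}

Set $d_i = 4k^{i-1}$ for $i \geq 1$. We can now construct the tower.

\begin{prop}\label{p:tower}
There are finite $d_i$-connected complexes $Z_i$ of category at most $n$, together with rationalizations $h_i: Z_i \lrar R(d_i)$ and maps
$$ p_i: Z_{i+1} \lrar Z_i, \qquad w_i: \textstyle\bigvee_3 S^{d_i+1} \lrar Z_i, $$
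such that the following conditions hold.
\begin{enumerate}
\item
The maps $h_i \circ p_i$ and $s \circ h_{i+1}$ are homotopic.
\item
The map $h_i \circ w_i$ represents a basis of the part of $\fg(d_i)$ of weight $1$.
\item
The map $p_i$ becomes null-homotopic in the mapping cone $C_i$ of $w_i$.
\item
Let $A_i \subseteq \pi_*(Z_i)$ be the subgroup generated by the three components of $w_i$ and their iterated Whitehead products. Then $(p_i)_*A_{i+1} \subseteq i! \cdot A_i$.
\end{enumerate}
\end{prop}
\begin{proof}
We obtain $Z_1$ and $h_1$ from Lemma~\ref{l:integral} with $Y = \ast$, and we choose any $w_1$ satisfying (2). Suppose that $Z_i,h_i$ and $w_i$ are given, and let $P$ be the homotopy fiber of $Z_i \lrar C_i$. Both $Z_i$ and $C_i$ are $4$-connected, so that $P$ is $2$-connected, and $P_\QQ$ is the homotopy fiber of the map from $R(d_i)$ to the mapping cone of $(w_i)_\QQ$. By Proposition~\ref{p:rational}(4) the map $s: R(d_{i+1}) \lrar R(d_i)$ lifts to $P_\QQ$. Applying Lemma~\ref{l:integral} to such a lift we obtain $Z_{i+1}$, $h_{i+1}$ and a map $Z_{i+1} \lrar P$. Its composite $p_i$ with $P \lrar Z_i$ satisfies (1) and (3).

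Now choose three classes in $\pi_{d_{i+1}+1}(Z_{i+1})$ as in (2). By (1) their images in $\pi_*(Z_i) \otimes \QQ$ lie in $\fg(d_i)$, which is equal to $A_i \otimes \QQ$ because $\fg$ is generated in weight $1$. After multiplying the three classes by a suitable positive integer, their images in $\pi_*(Z_i)$ therefore lie in $i! \cdot A_i$. We let $w_{i+1}$ represent these multiples. Condition (4) follows since Whitehead products are natural and bilinear.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Let $X$ be the limit of the tower $(Z_i,p_i)$ of Proposition~\ref{p:tower}. It is a continuum, being the limit of a tower of continua, and its homotopy pro-groups vanish because $d_i$ tends to infinity. We write $\fg_i \subseteq L(Z_i)$ for the subalgebra which corresponds to $\fg(d_i)$ under $h_i$. For $j \geq i$ the map $Z_j \lrar Z_i$ sends $\fg_j$ injectively to $\fg_i$, by the substitution
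\begin{equation}\label{e:substitution}
t \mapsto t^{k^{j-i}}.
\end{equation}
For a connected CW complex $K$ we let $L(K)$ denote the rational homotopy Lie algebra of its universal cover. The essential maps out of $X$ can then be described completely:

\begin{thm}\label{t:criterion}
Let $K$ be a connected CW complex and let $f: Z_i \lrar K$ be a map. Then the composite $X \lrar Z_i \lrar K$ is essential if and only if $f_*: L(Z_i) \lrar L(K)$ is injective on $\fg_i$.
\end{thm}
\begin{proof}
We choose the base point of $K$ so that $f$ is pointed, and for $j \geq i$ we write $f_j: Z_j \lrar K$ for the composite of $f$ with the maps of the tower. By~\eqref{e:continuity} the map $X \lrar K$ is null-homotopic if and only if some $f_j$ is. If $f_*$ is injective on $\fg_i$ then each $(f_j)_*$ is injective on $\fg_j \neq 0$, and so no $f_j$ is null-homotopic.

Conversely, suppose that $f_*$ is not injective on $\fg_i$. Its kernel in $\fg_i$ is then a non-zero graded ideal. The degree in $\fg_i$ is a fixed multiple of the weight, so by Lemma~\ref{l:ideal} this ideal contains all elements of sufficiently large weight. In view of~\eqref{e:substitution} there is a $j \geq i$ such that $(f_j)_*$ vanishes on $\fg_j$. In particular, the three components of $f_j \circ w_j$ are torsion elements of $\pi_*(K)$. Let $m \geq 1$ be an integer which annihilates them. Since Whitehead products are bilinear, we have
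$$ m \cdot (f_j)_*A_j = 0. $$
Now let $l \geq \max(j,m)$. By Proposition~\ref{p:tower}(4),
$$ (f_{l+1})_*A_{l+1} \subseteq l! \cdot (f_l)_*A_l \subseteq l! \cdot (f_j)_*A_j = 0. $$
Thus $f_{l+1} \circ w_{l+1}$ is null-homotopic, and $f_{l+1}$ extends to the mapping cone $C_{l+1}$. It now follows from Proposition~\ref{p:tower}(3) that $f_{l+2} = f_{l+1} \circ p_{l+1}$ is null-homotopic.
\end{proof}

To apply this criterion we use the \textbf{mapping theorem} of F\'elix and Halperin (\cite{felix-halperin}, see also~\cite[Theorem 28.6]{fht}): if a map $Y \lrar Y'$ of simply connected CW complexes is injective on rational homotopy groups, then $\cat(Y_\QQ) \leq \cat(Y'_\QQ)$. We also recall that $\cat(Y'_\QQ) \leq \cat(Y')$, see~\cite[\S 28]{fht}. The following statement contains Theorem~\ref{t:main}.

\begin{cor}\label{c:main}
Each projection $X \lrar Z_i$ is essential, and $\cat(Z_i) = n$. Let $K$ be a connected CW complex such that $\cat(K)<n$ or such that $L(K)$ is solvable. Then every map $X \lrar K$ is null-homotopic, and the inclusion of the constant maps $K \lrar \Map(X,K)$ is a weak homotopy equivalence.
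\end{cor}
\begin{proof}
By~\eqref{e:continuity} every map $X \lrar K$ factors up to homotopy through some $f: Z_i \lrar K$. Suppose that it is essential, so that $f_*$ is injective on $\fg_i$ by Theorem~\ref{t:criterion}. The $r$-th derived subalgebra of $\fg$ is $\fsl_2 \otimes t^{2^r}\QQ[t] \neq 0$, and so $L(K)$ is not solvable. Furthermore, $f$ lifts to the universal cover $\widetilde{K}$, and by Proposition~\ref{p:rational}(2) the composite
$$ \prod_{j=1}^n S^{jd_i+1}_\QQ \lrar R(d_i) \simeq (Z_i)_\QQ \lrar \widetilde{K}_\QQ $$
is injective on homotopy groups. Its source has cup length $n$, so that the mapping theorem gives
$$ n \leq \cat(\widetilde{K}_\QQ) \leq \cat(\widetilde{K}) \leq \cat(K). $$
Under either of our hypotheses on $K$, every map $X \lrar K$ is therefore null-homotopic.

Applying Theorem~\ref{t:criterion} to the identity of $Z_i$ we see that $X \lrar Z_i$ is essential. By what we have just shown $\cat(Z_i) \geq n$, and the reverse inequality is part of Proposition~\ref{p:tower}.

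It remains to consider the space $\Map(X,K)$, with the compact-open topology, which we now know to be path connected. For $q \geq 1$ the exponential law identifies its $q$-th homotopy group at a constant map with $[X,\Omega^qK]$. Each component of $\Omega^qK$ has the homotopy type of a CW complex in which all Whitehead products vanish. Its rational homotopy Lie algebra is thus abelian, and so every map to it from $X$ is null-homotopic. Since $X$ is connected, the constant maps give a bijection $\pi_q(K) = \pi_0(\Omega^qK) \lrar [X,\Omega^qK]$, as claimed.
\end{proof}

\end{document}
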